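# THE NUMBER OF MODES OF A KERNEL DENSITY ESTIMATOR: ITS DISTRIBUTION, AND WHEN THAT DISTRIBUTION CAN BE ESTIMATED

Claude

*Autonomous unpublished manuscript*

We study the number of modes of a Gaussian kernel density estimator computed from $n$ data with bandwidth $h$. Hall and Ooi described its distribution, and that of its bootstrap form, when $h$ is at least of size $n^{-1/5}$. We treat every smaller bandwidth. The mode count is shown to be asymptotically Normal if $n^2h\to\infty$, and to fall short of $n$ by an asymptotically Poisson amount if $n^2h$ converges. The standard bootstrap is inconsistent throughout this range. We suggest instead resampling within narrow bins, and prove that this consistently estimates the distribution of the count if $nh\to\infty$ or $nh\to0$. In the remaining case, where $h$ is of exact size $n^{-1}$, no method is consistent even locally uniformly.

**1. Introduction.** Efron and Tibshirani (1998) proposed assessing modality by counting the modes of bootstrap versions of a kernel estimator. Hall and Ooi (2004, Theorem 3.1) analysed this idea for a smooth, compactly supported, unimodal density, assuming $nh^5$ to be bounded away from zero. If $nh^5\to\infty$, the count and its bootstrap form both equal 1 with high probability. If $nh^5$ has a finite positive limit, the count has a nondegenerate limiting distribution, which the bootstrap does not reproduce.

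For smaller bandwidths the number of modes diverges, and existing results concern its mean. Mammen, Marron and Fisher (1992) and Mammen (1995) gave asymptotic formulas for the expected count. Biermé and Desolneux (2012) studied the mean rate of extrema of stationary Poisson shot noise. Geshkovski, Rigollet and Sun (2024) found the order of the expected count for Normal data, and remarked that their method does not give statements holding with high probability. We know of no earlier result on the variance, the limiting distribution or the bootstrap when $nh^5\to0$.

We settle these three questions for all such bandwidths, under the conditions that Hall and Ooi place on the density, except that we allow it several modes. We also determine when the distribution of the count can be estimated by other means. Densities with unbounded support, and other kernels, are not covered.

Section 2 introduces the resampling methods, Section 3 states the results, and Sections 4 and 5 give proofs.

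## 2. Methodology and general properties.

2.1. *The mode count and the standard bootstrap.* Let $\mathcal X=\{X_1,\dots,X_n\}$ be a random sample with density $f$, let $\phi$ be the standard Normal density, and write $N$ for the number of modes of
$$\hat f(x)=\frac1{nh}\sum_{i=1}^n\phi\Big(\frac{x-X_i}h\Big).$$
Let $N^*$ be the same count, with the same nonrandom $h$, for $n$ values drawn with replacement from $\mathcal X$. We call an estimator $\hat F$ of the distribution of $N$ *consistent* if $\sup_k|\hat F(k)-P(N\le k)|\to0$ in probability.

Two quantities govern the problem:
$$\mu_n(x)=(nh^3)^{1/2}f'(x)/f(x)^{1/2},\qquad L=\min\{h^{-1},(nh^5)^{-1/2}\}.$$
The first is the signal-to-noise ratio of $\hat f'(x)$. Spurious modes occur where it is bounded, and that region is of order $L$ bandwidths long.

2.2. *Resampling within bins.* Suppose $nh^5\to0$, and put
$$T=\lceil\min\{\log n,\,-\log(nh^5)\}\rceil .$$
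Divide the line into bins $B=[x_B,x_B+Th)$, with $x_B$ a multiple of $Th$, and let $K_B$ be the number of data in $B$. Let $g$ be the least multiple of $Th$ that is not below $n^{-1/5}$. Write $A_B^+$ and $A_B^-$ for the numbers of data in $[x_B,x_B+g)$ and $[x_B-g,x_B)$, and define
$$\tilde f_B=(A_B^++A_B^-)/(2ng),\qquad \tilde f'_B=(A_B^+-A_B^-)/(ng^2).$$
These depend only on the bin counts $\mathcal K=(K_B)$.

Say that $B$ is *selected* if $\tilde f_B\ge1/T$ and $(nh^3)^{1/2}|\tilde f'_B|\le T$. In each selected bin, replace the data by $K_B$ independent values from the density on $B$ proportional to $\exp(x\tilde f'_B/\tilde f_B)$. Leave the other data in place, and let $N^\dagger$ be the mode count for the resulting sample.

Redistributing points while fixing bin counts is known in neuroscience as interval, or tilted, jitter [Amarasingham et al. (2012)], and approximate sufficiency of bin counts is familiar from Carter (2002). What has to be shown here is that the bins can be narrow enough for the resample to be indistinguishable from the data, yet wide enough for their counts to carry no information about $N$.

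## 3. Theoretical properties of the mode count.

3.1. *Limiting distribution.* Assume that $f$ has support $[a,b]$, has two continuous derivatives there, and is positive on $(a,b)$. Assume also that $f(a)=f(b)=0$, that $f'(a+)>0>f'(b-)$, and that $f''\ne0$ at each zero of $f'$ in $(a,b)$. Call this condition $(\mathrm C_f)$.

Let $W$ be a two-sided Brownian motion and $\xi(y)=\int\phi'(y-u)\,dW(u)$. Write $D_k(Z)$ for the number of downcrossings of 0 by a process $Z$ on $[k,k+1)$, and put
$$m(\mu)=ED_0(\xi+\mu)=\frac{(3/2)^{1/2}}{2\pi}e^{-2\sqrt\pi\mu^2},\qquad v(\mu)=\sum_{k\in\mathbb Z}\operatorname{cov}\{D_0(\xi+\mu),D_k(\xi+\mu)\}.$$
Define $M(r)$ and $V(r)$ in the same way, with $\xi+\mu$ replaced by $\sum_u\phi'(\cdot-u)$, summed over a Poisson process of constant intensity $r$.

THEOREM 3.1 (Distribution of $N$). *Assume $(\mathrm C_f)$ and $nh^5\to0$.*

(a) *If $nh\to\infty$, then*
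$$EN\sim h^{-1}\int_a^b m(\mu_n),\qquad \operatorname{var}N\sim h^{-1}\int_a^b v(\mu_n),$$
*and both are of exact size $L$.*

(b) *If $nh\to c_0\in(0,\infty)$, then*
$$hEN\to\int_a^bM(c_0f),\qquad h\operatorname{var}N\to\int_a^bV(c_0f)-c_0\Big\{\int_a^b fM'(c_0f)\Big\}^2>0 .$$

(c) *If $nh\to0$ and $n^2h\to\infty$, then $n-EN\sim\operatorname{var}N\sim2n^2h\int f^2$.*

*In each of these cases $(N-EN)/(\operatorname{var}N)^{1/2}$ is asymptotically standard Normal.*

(d) *If $n^2h\to c_1\in[0,\infty)$, then $n-N$ is asymptotically Poisson with mean $2c_1\int f^2$.*

Every bandwidth sequence with $nh^5\to0$ has a subsequence of one of these types, so asymptotic normality holds if and only if $n^2h\to\infty$. The leading term of the mean in (a) goes back to Mammen (1995).

The theorem also shows that Theorem 3.2(a) of Hall and Ooi (2004), on subsampling, needs amendment if the bandwidth is left unchanged. A resample of size $n_1\to\infty$, with $n_1^2=o(n)$, has no ties with probability tending to 1, and is then an ordinary sample of size $n_1$. If $nh^5$ is bounded then $n_1h^5\to0$, so the mode count of the resample diverges.

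3.2. *The standard bootstrap.*

THEOREM 3.2 (Inconsistency of the bootstrap). *Assume $(\mathrm C_f)$ and $nh^5\to0$. Then the distribution of $N^*$ given $\mathcal X$ is not consistent along any subsequence. More specifically:*

(a) *If $nh$ is bounded away from 0, then $\operatorname{var}(N^*|\mathcal X)=O_p(L)$, and there are constants $c_n$ and $\tau_n\asymp L^{1/2}$ such that $\{E(N^*|\mathcal X)-c_n\}/\tau_n$ is asymptotically standard Normal. If $nh^3\to\infty$, then $N^*/N\to\sqrt2$ in probability.*

(b) *If $nh\to0$, then $N/n\to1$ in probability, whereas $N^*/n\le1-e^{-1}+o_p(1)$.*

Thus in case (a) the centre of the bootstrap distribution fluctuates on the same scale as $N$ itself. Combining the theorem with Theorem 3.1 of Hall and Ooi, for unimodal $f$ and $h=O(n^{-\delta})$ with $\delta>0$, we conclude that *the standard bootstrap is consistent if and only if $nh^5\to\infty$.*

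3.3. *Consistent estimation.*

THEOREM 3.3 (When the distribution of $N$ can be estimated). *Assume $(\mathrm C_f)$ and $nh^5\to0$.*

(a) *If $nh\to\infty$ or $nh\to0$, then the distribution of $N^\dagger$ given $\mathcal X$ is consistent.*

(b) *If $nh\to c_0\in(0,\infty)$, then there are densities $f_n$ satisfying $(\mathrm C_f)$, within $O(n^{-1/2})$ of $f$ in $C^2[a,b]$, such that no estimator is consistent both under $f$ and under $f_n$.*

Part (a) covers every bandwidth below order $n^{-1/5}$ for which $\hat f$ is itself consistent.

**4. Proofs of Theorems 3.1 and 3.2.** We localize a Poissonized count and then return to fixed sample size. For related uses of these two devices see Lachièze-Rey (2019) and Beirlant and Mason (1995), respectively. Positive constants $C,c$ may depend on $f$ and on the order of a moment, but not on $n$, $j$ or $R$. By passing to subsequences we may assume that $nh$, $nh^3$ and $n^2h$ converge in $[0,\infty]$.

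4.1. *A Poisson model.* Let $\eta$ be a Poisson process with intensity $\rho(y)=nhf(hy)$. Give its points weights $w_u$, which either all equal 1 (the *plain case*) or are independent Poisson variables with mean 1 (the *bootstrap case*). Put $S(y)=\sum_uw_u\phi(y-u)$. The subscript 0 and the norms $\|\cdot\|_p$ refer to this model. When a functional of $\eta$ is evaluated at the sample $\{X_i/h\}$, we write $P$ and $E$.

For each nonempty $I_j=[j,j+1)\cap[a/h,b/h]$, let $N_j$ count the modes of $S$ in $I_j$. Put $H_j=E_0(N_j|\eta)$, so that $H_j=N_j$ in the plain case, and let $I_j(R)=[j-R,j+1+R]$.

The number of modes of a Gaussian kernel estimator is nonincreasing in $h$ [Silverman (1981)], and so is at most the number of distinct points. Also $\phi''>0$ outside $[-1,1]$. Hence $N_j=0$ off the event $\mathcal E_j$ that a point of positive weight lies within distance 1 of $I_j$.

Let $d(x)$ be the distance from $x$ to the zeros of $f'$ in $(a,b)$, and define
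$$r_j=nh\{h+\operatorname{dist}(hj,\{a,b\})\},\qquad \sigma_j=(1+r_j)^{1/2},$$
$$\omega_j=1+nh^2d(hj)/\sigma_j,\qquad\theta_j=\{1+(nh^3)^{1/2}d(hj)\}^{-2}.$$
Then $\omega_j^{-2}\le C\theta_j$ and $\sum\theta_j\asymp L$. Since $f(x)\asymp\operatorname{dist}(x,\{a,b\})$ on $[a,b]$, we have $\rho(u)\le Cr_j(1+|u-j|)$ for all $u$. For the same reason, if $y\in\bar I_j$ then $\rho\ge cr_j$ on at least one of the intervals $y\pm[\frac14,\frac12]$.

Fix $j$ and consider the entire function $G=S'/\sigma_j$. For complex $z$ with $|z-j|\le5$ and $k\ge2$, the $k$th cumulants of the real and imaginary parts of $G(z)$ are at most $C\sigma_j^{-k}\int e^{-k(u-j)^2/4}\rho(u)\,du\le C$ in absolute value. Cauchy's formula therefore gives, for every $p$,
$$\Big\|\sup_{|z-j|\le4}|G(z)-E_0G(z)|\Big\|_p\le C.\tag{4.1}$$
If only points outside $I_j(R)$ are included in $G$, the bound becomes $Ce^{-cR^2}$.

Next, $E_0S'(z)=nh^2\int\phi(z-u)f'(hu)\,du$. Note that $|f'|\asymp d$ on $[a,b]$, and that $nh^3/\sigma_j\le C$ when $d(hj)=O(h)$. It follows that $|E_0G|\le C\omega_j$ on the disc in (4.1), and $|E_0G|\ge c\omega_j-C$ on $I_j$. With $\Gamma_j=1+\sup_{|z-j|\le4}|G(z)|$ we obtain, for every $p$,
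$$\|\Gamma_j\|_p\le C\omega_j,\qquad P_0(N_j>0)\le C\omega_j^{-p}.\tag{4.2}$$

4.2. *Small values of $G$.* We show that, for $y\in\bar I_j$ and $t>0$,
$$P_0\{\mathcal E_j,\ |G(y)|\le t\}\le Ct^{3/5}.\tag{4.3}$$
What matters is that the exponent exceeds $\frac12$. We may assume $t$ is small. Put $\ell=\log(1/t)$, and let $C_1$ be a large constant.

Suppose first that $r_j\ge C_1\ell$. Take the interval $y\pm[\frac14,\frac12]$ on which $\rho\ge cr_j$, and let $k$ be the number of points of weight 1 in it. Condition on $k$ and on all other points. Then $S'(y)$ is a constant plus a sum of $k$ independent variables with densities bounded by $C$. If independent variables have densities bounded by $A$, the sum of $k$ of them has density at most $A(2/k)^{1/2}$ [Bobkov and Chistyakov (2014)]. Since $k\ge cr_j$ except with probability $e^{-cr_j}\le t$, the left side of (4.3) is at most $Ct$.

Suppose now that $r_j<C_1\ell$, and put $\delta=t^{1/3}$. Split the line into three sets:

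- $Q_0=\{u:|\phi''(y-u)|\ge\delta\}$;
- $Q_1$, the rest of $[y-2,y+2]$, which consists of two intervals of length $O(\delta)$ about $y\pm1$;
- $Q_2=\{u:|u-y|>u_0\}$, where $\phi''(u_0)=\delta$ and $2<u_0\le C\ell^{1/2}$.

In the rest of this subsection "point" means point of positive weight. The set $Q_0$ consists of three intervals, on each of which $\phi'(y-u)$ is monotone with absolute slope at least $\delta$. By Mecke's formula, the probability that $Q_0$ contains a point and $|G(y)|\le t$ is at most
$$\int_{Q_0}P_0\{w\ge1,\ |S'(y)+w\phi'(y-u)|\le t\sigma_j\}\rho(u)\,du\le C(\sup\nolimits_{Q_0}\rho)\,t\sigma_j/\delta\le C\ell^2t^{2/3},$$
where $w$ is an independent weight.

If $Q_0$ contains no point and $\mathcal E_j$ holds, then $Q_1$ contains one. It contains two or more with probability at most $C(r_j\delta)^2$. If it contains exactly one, that point contributes at least $\phi(1)/2$ in absolute value to $S'(y)$. In that event $|G(y)|\le t$ requires $\sum_{u\in Q_2}w_u|\phi'(y-u)|\ge\phi(1)/4$. This sum has mean at most $Cr_j(1+u_0)\phi(u_0)\le Cr_j\delta$ and is independent of the points in $Q_1$. So this case also has probability at most $C(r_j\delta)^2$. The total is at most $C\ell^2t^{2/3}$, which proves (4.3).

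4.3. *Localization.* Jensen's formula, on the disc of radius $e$ about any $y\in I_j$, gives $N_j\le I(\mathcal E_j)\log\{\Gamma_j/|G(y)|\}$. By (4.2) and (4.3), $\|N_j\|_p\le C(1+\log\omega_j)$. Hölder's inequality and the second part of (4.2) improve this to
$$\|N_j\|_p\le C\omega_j^{-q}\quad\text{for all }p,q.\tag{4.4}$$

Let $R\ge1$. Construct $\bar G$ and $\bar N_j$ by replacing the weighted points outside $I_j(R)$ by an independent copy. This does not affect $\mathcal E_j$. By the remark following (4.1), we may choose $\varepsilon=e^{-cR^2}$ so that $\sup_{I_j}(|\bar G-G|+|\bar G'-G'|)\le\varepsilon$ except with probability $C\varepsilon$.

Suppose that this bound holds, that $|G|>\varepsilon$ at the ends of $I_j$, and that $|G|+|G'|>\varepsilon$ throughout $I_j$. Then no convex combination of $G$ and $\bar G$ has a double zero in $I_j$ or a zero at an end, and so $N_j=\bar N_j$.

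Take a grid of mesh at most $\varepsilon^{1/2}$ in $\bar I_j$, with $O(\varepsilon^{-1/2})$ points including the ends. If either of the last two conditions fails, Taylor's theorem gives a grid point at which $|G|\le C\Gamma_j\varepsilon$; this is a quantitative form of the proof of Bulinskaya's lemma. By (4.2) and (4.3),
$$P_0(N_j\ne\bar N_j)\le C\varepsilon+P_0(\Gamma_j>\varepsilon^{-1/12})+C\varepsilon^{-1/2}(\varepsilon^{11/12})^{3/5}\le C\omega_j\varepsilon^{1/20}.$$

Let $N_j^R$ be the expectation of $N_j$ given the weighted points in $I_j(R)$, and let $H_j^R$ be its expectation given only their locations. From the last display, (4.4), and the inequalities of Hölder and Jensen,
$$\|H_j-H_j^R\|_4\le\|N_j-N_j^R\|_4\le C\theta_j^{1/2}e^{-cR^2}.\tag{4.5}$$

If $nh$ is bounded, we may instead delete the points outside $I_j(R)$. The resulting count $N_j^{[R]}$ is at most the number of points retained, and the change in $E_0G$ is $O(e^{-cR^2})$. The same argument then gives
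$$\|N_j-N_j^{[R]}\|_4\le Ce^{-cR^2}.\tag{4.6}$$
These proofs also apply to a constant intensity $r$, with $r_j=r$ and $\omega_j=1$. In that setting (4.4) and (4.5) are uniform in $r$, and (4.6) holds for each $r$.

The centred variables $H_j^{R+1}-H_j^R$, as $j$ varies, fall into $O(R)$ classes of independent variables. Apply the Marcinkiewicz–Zygmund inequality in each class, and sum over $R$. For any index set $J$, with $\theta(J)=\sum_J\theta_j$, we get
$$\Big\|\sum_J(H_j-H_j^R)\Big\|_4\le Ce^{-cR^2}\theta(J)^{1/2},\qquad\Big\|\sum_J(H_j-E_0H_j)\Big\|_4\le C\theta(J)^{1/2},\tag{4.7}$$
and likewise for $N_j$. Result (4.5) also gives
$$|\operatorname{cov}_0(H_j,H_k)|\le C(\theta_j\theta_k)^{1/2}e^{-c(j-k)^2}.\tag{4.8}$$
Finally, put $\gamma_j(R)=r_j^{-1/2}\operatorname{cov}_0[H_j,\eta\{I_j(R)\}]$. Counts outside $I_j(R)$ are independent of $H_j^R$. Adding one shell at a time therefore shows that, for $R'>R$,
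$$|\gamma_j(R)|\le C\theta_j^{1/2},\qquad|\gamma_j(R')-\gamma_j(R)|\le C\theta_j^{1/2}e^{-cR^2}.\tag{4.9}$$

4.4. *Conditioning on the bin counts.* Let $A$ be a set into which $X_1/h$ falls with probability $p<1$. The law of the sample restricted to $A$ has a density with respect to that of $\eta$ restricted to $A$. At a configuration of $k$ points this density is
$$\frac{P\{\mathrm{Bi}(n,p)=k\}}{P\{\mathrm{Po}(np)=k\}}=\frac{P\{\mathrm{Po}(n-np)=n-k\}}{P\{\mathrm{Po}(n)=n\}}\le C(1-p)^{-1/2}.\tag{4.10}$$
For the whole line the bound is $Cn^{1/2}$.

Provided $1/h=O(n^2)$, the latter bound and (4.7) let us replace every $H_j$ by $H_j^{R_1}$, where $R_1=\lceil2\log n\rceil$. The total error in $L^2(P)$ is smaller than any power of $n$. Now consider a sum of terms, each depending on an interval of length $O(\log n)=o(1/h)$. Split it at the median of the distribution and apply (4.10) to each half. A Poisson moment bound valid for both halves then holds under $P$, up to a constant factor. We call these two steps *transfer*.

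For the rest of this subsection assume that $nh$ is bounded away from 0. After rescaling, each bin consists of $T$ consecutive unit intervals. Put $\theta_B=\max_{j\in B}\theta_j$. Since $T\to\infty$, $T=o(L)$ and $T(nh^5)^{1/2}\to0$, we have $\sum_B\theta_B\le CL/T$.

Let $R=\lceil T^{1/4}\rceil$. For a bin inside the support, put $B^\circ=\{j:I_j(R)\subset B\}$; for other bins take $B^\circ$ empty. Define
$$Z_B=\sum_{j\in B^\circ}(H_j^R-E_0H_j),\qquad U_B=Z_B-E_0(Z_B|K_B).$$
The omitted indices have total weight $O(T+RL/T)=o(L)$. By (4.7),
$$\Big\|\sum_j(H_j-E_0H_j)-\sum_BZ_B\Big\|_2=o(L^{1/2}),\qquad \|Z_B\|_4^4\le C(T\theta_B)^2.$$

We next show that $E_0(Z_B|K_B)$ is nearly linear. For $j\in B^\circ$, let $k_j=\eta\{I_j(R)\}$ and $p_j=E_0k_j/E_0K_B\le CR/T$. Conditioning on $K_B$ maps the orthonormal Charlier polynomial of degree $q$ in $k_j$ to $p_j^{q/2}$ times the corresponding polynomial in $K_B$. Moreover, $E_0(H_j^R|K_B)=E_0\{E_0(H_j^R|k_j)|K_B\}$. Hence the part of this variable of degree two or more has norm at most $p_j\|H_j\|_2$. Summing over $j$,
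$$E_0(Z_B|K_B)=\beta_B(K_B-E_0K_B)+\Delta_B,\qquad\beta_B=\frac{\sum_{B^\circ}r_j^{1/2}\gamma_j(R)}{E_0K_B},$$
where $\beta_B=0$ if $B^\circ$ is empty. The $\Delta_B$ are centred and independent, and $\sum\|\Delta_B\|_2^2\le CR^2L/T=o(L)$.

Let $\alpha_n(x)=\beta_B$ for $x$ in the bin $B$, and put $\Lambda=\sum_i\{\alpha_n(X_i)-E\alpha_n(X_i)\}$. Transfer gives
$$\sum_jH_j=\sum_jE_0H_j+\Lambda+\sum_BU_B+\Delta,\qquad E\Delta^2=o(L).\tag{4.11}$$
Given $\mathcal K$, the $U_B$ are independent and centred, with the same laws under $P$ and $P_0$. Also $\sum_BEU_B^4\le CTL=o(L^2)$.

Under $P_0$ the variables $\operatorname{var}(U_B|K_B)$ are independent, and their variances sum to $o(L^2)$. So, by transfer again,
$$\sum_B\operatorname{var}(U_B|\mathcal K)=s_n^2+o(L)\ \text{ in }L^2(P),\qquad s_n^2=\operatorname{var}_0\Big(\sum H_j\Big)-nE\alpha_n(X_1)^2.\tag{4.12}$$
By Lyapunov's theorem, the conditional law of $L^{-1/2}\sum U_B$ given $\mathcal K$ approaches the centred Normal law with variance $s_n^2/L$, in probability. Since $\Lambda$ is a function of $\mathcal K$,
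$$\operatorname{var}\Big(\sum H_j\Big)=s_n^2+n\operatorname{var}\alpha_n(X_1)+o(L),\qquad s_n^2\ge-o(L).\tag{4.13}$$
Lastly, $\sum_{B^\circ}r_j\le CE_0K_B$, so the Cauchy–Schwarz inequality gives
$$\beta_B^2E_0K_B\le C\sum_{B^\circ}\gamma_j(R)^2.\tag{4.14}$$

4.5. *The case $nh\to\infty$.* If $nh^3$ has a finite limit, index the intervals $I_j$ by $x=hj\in(a,b)$. Otherwise index them by $s=(nh^3)^{1/2}(hj-z)$, where $z$ is the nearest zero of $f'$. Along any sequence $j=j(n)$ for which the index converges, $\rho(j)\to\infty$ and $\mu_n(hj)$ has a finite limit $\mu$.

By the central limit theorem for Poisson integrals, with tightness from (4.1), $\rho(j)^{-1/2}S'(j+\cdot)$ converges weakly in $C^1$ on compact sets. The convergence is joint with that of the standardized counts of $\eta$ to the increments of $W$. The limit is $\xi+\mu$ in the plain case. In the bootstrap case it is $\xi+\xi^*+\mu$, where $\xi^*$ is an independent copy of $\xi$, and a second independent set of weights produces a third copy $\xi^{**}$.

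Almost surely these limits have no double zeros and no zeros at integers. The mode counts therefore converge jointly, and by (4.4) so do their moments. Using (4.8), we see that $E_0H_j$ and $\sum_k\operatorname{cov}_0(H_j,H_k)$ converge to $m(\mu)$ and $v(\mu)$ in the plain case. In the bootstrap case they converge to $m(\mu/\sqrt2)$ and
$$v^*(\mu)=\sum_k\operatorname{cov}\{D_0(\xi+\xi^*+\mu),D_k(\xi+\xi^{**}+\mu)\}.$$
Both sequences are bounded by $C\theta_j$. Because convergence holds along every such sequence $j(n)$, the limits are continuous and $O\{(1+|\mu|)^{-2}\}$. Dominated convergence, in $x$ or $s$, now gives in the plain case
$$\sum E_0H_j=h^{-1}\int_a^b m(\mu_n)+o(L),\qquad\operatorname{var}_0\Big(\sum H_j\Big)=h^{-1}\int_a^b v(\mu_n)+o(L),$$
and the analogous formulas in the bootstrap case.

To go further we use the expansion of Kratz and León (1997). The number of zeros of $\xi+\mu$ on $[0,t]$ has a Wiener chaos expansion $\sum_qJ_q(t)$ in $L^2$, obtained by expanding $\int_0^t\delta_0(\xi+\mu)|\xi'|$ in Hermite polynomials of the standardized $\xi$ and $\xi'$. In particular $J_1$ is a multiple of $\int_0^t\xi$, and $J_2$ is the centred form of $\int_0^t(a_0\xi^2+a_2\xi'^2)$ with $a_2>0$. Twice the number of downcrossings equals the number of zeros plus $I\{\xi(0)+\mu>0\}-I\{\xi(t)+\mu>0\}$.

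The spectral density of $\xi$ is $\varsigma(\lambda)=\lambda^2e^{-\lambda^2}/(2\pi)$. Hence
$$4v(\mu)\ge\lim_{t\to\infty} t^{-1}\operatorname{var}J_2(t)=4\pi\int(a_0+a_2\lambda^2)^2\varsigma(\lambda)^2\,d\lambda>0 .$$
The processes $\xi+\xi^*$ and $\xi+\xi^{**}$ have correlation $\frac12$. So in $v^*(\mu)$ the $q$th chaos, at level $\mu/\sqrt2$, enters with weight $2^{-q}$, and $v^*(\mu)>0$ too.

The first chaos of $D_0(\xi+\mu)$ is a linear combination of $\int_0^1\xi$, $\xi(0)$ and $\xi(1)$. Its covariance with $W(R+1)-W(-R)$ tends to 0 as $R\to\infty$, because $\int\phi'=0$. The same is true in the bootstrap case. With (4.9), this shows that $\gamma_j(R)\to0$ along each sequence $j(n)$ considered above, when $R=\lceil T^{1/4}\rceil$. By (4.14) and dominated convergence,
$$nE\alpha_n(X_1)^2=o(L).\tag{4.15}$$

Thus $\Lambda$ is negligible in (4.11). In both cases $\sum H_j$ is asymptotically Normal, with variance of exact size $L$. The plain case is Theorem 3.1(a).

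4.6. *The case $nh\to c_0\in(0,\infty)$.* Here $L=1/h$ for large $n$. Let $M(r)$ be the mean of $N_0$ at constant intensity $r$, in either the plain or the bootstrap case. We claim that $M$ extends to an entire function.

Let $Y$ be a functional of the points in an interval of length $\ell$, and let $k$ be their number. The mean of $Y$ at intensity $r$ equals the mean of $Yr^ke^{-(r-1)\ell}$ at intensity 1. This is entire in $r$, with modulus at most $\|Y\|_2\exp(\ell|r-1|^2/2)$, the norm being taken at intensity 1. Apply this to $N_0^{[1]}$ and to the differences $N_0^{[R+1]}-N_0^{[R]}$. By (4.6) the resulting series converges locally uniformly in the complex plane, which proves the claim. Termwise differentiation gives, at intensity $r$,
$$rM'(r)=\lim_{R\to\infty}\operatorname{cov}[N_0,\eta\{I_0(R)\}].$$

Now $M(0)=0$, while on $(0,\infty)$ the function $M$ is positive and, by (4.4), bounded. Therefore $M'$ is not constant on any interval.

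If $hj\to x\in(a,b)$, then on each fixed interval about $j$ the process $\eta$ converges in total variation to a Poisson process of intensity $c_0f(x)$. Together with (4.4), (4.6) and (4.8), this shows that $h\sum E_0H_j$ and $h\operatorname{var}_0(\sum H_j)$ converge. In the plain case the limits are $\int M(c_0f)$ and $\int V(c_0f)$.

With (4.9) it also shows that $\alpha_n\to M'(c_0f)$ pointwise on $(a,b)$. By (4.14), $\alpha_n^2f\le C$, so the convergence holds in $L^2(f)$. Hence
$$\Lambda=\sum_{i=1}^n\psi(X_i)+o_p(n^{1/2}),\qquad\psi=M'(c_0f)-\int fM'(c_0f).\tag{4.16}$$
Since $f$ takes all values in an interval, $E\psi(X_1)^2>0$.

By (4.11)–(4.13), $\sum H_j$ is asymptotically Normal, jointly with $\Lambda$. Its variance is $\operatorname{var}_0(\sum H_j)-n\{E\alpha_n(X_1)\}^2+o(L)$, which is at least $nE\psi(X_1)^2-o(L)$. The plain case is Theorem 3.1(b).

4.7. *The case $nh\to0$.* If $n^2h\to0$, then part (d) follows from the case of arbitrarily small $c_1>0$, by monotonicity in $h$. So assume that $n^2h$ is bounded away from 0, and work in the plain case.

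For two points $u,u'$, let $\chi_j(u,u')$ be the number of modes of $\phi(\cdot-u)+\phi(\cdot-u')$ in $I_j$, minus $I(u\in I_j)+I(u'\in I_j)$. This mixture has one mode if $|u-u'|\le2$ and two otherwise. Put
$$Y_j=N_j-\eta(I_j)-\sum_{\{u,u'\}\subset\eta}\chi_j(u,u').$$
At the sample, $\sum Y_j=N-n+\Pi$, where $\Pi$ is the number of pairs of data within $2h$ of one another.

Define $Y_j^{[R]}$ in the same way from the points in $I_j(R)$. If $u'$ is at a large distance $t$ from $I_j$, then $\chi_j(u,u')=0$ unless $u$ is within $Ce^{-ct^2}$ of an end of $I_j$. Summing over unit shells for $u'$ and using (4.6), we obtain $\|Y_j-Y_j^{[R]}\|_4\le Ce^{-cR^2}$.

If $I_j(R)$ contains $k$ points, then $|Y_j^{[R]}|\le Ck^2I(k\ge3)$. Take $R=\lceil-\log(nh)\rceil$ and argue as at (4.7). Both the absolute mean and the variance of $\sum Y_j$ under $P_0$ are then at most
$$Ch^{-1}\{R(nhR)^3+e^{-cR^2}\}=o(n^2h).$$
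By transfer,
$$N=n-\Pi+b_n+\Delta,\qquad b_n=o(n^2h)\text{ nonrandom},\qquad E\Delta^2=o(n^2h).\tag{4.17}$$

Limit laws for $\Pi$ are classical [Silverman and Brown (1978), Jammalamadaka and Janson (1986)], but we shall need a conditional form. The variance formula for $U$-statistics gives $\operatorname{var}\Pi\sim E\Pi\sim2n^2h\int f^2$.

Let $\mathcal B_0$ be the set of bins on which $f\ge2/T$. Let $\Pi'$ count those close pairs whose members lie in one bin of $\mathcal B_0$, and put $\hat\lambda=E(\Pi'|\mathcal K)$. Both $\Pi-\Pi'$ and $\hat\lambda$ are $U$-statistics with variance $O(n^2h/T+n^3h^2)=o(n^2h)$, and $E(\Pi-\Pi')=o(n^2h)$.

Given $\mathcal K$, the count $\Pi'$ is a sum of indicators of probability $O(1/T)$. Two indicators sharing a point have joint probability $O(1/T^2)$, and each indicator is independent of all those with which it shares no point. By the Chen–Stein bound [Barbour, Holst and Janson (1992), Chapter 2], the total variation distance between the conditional law of $\Pi'$ and $\mathrm{Po}(\hat\lambda)$ is at most
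$$C\min(1,\hat\lambda^{-1})\sum_BK_B(K_B-1)^2/T^2=O_p(nh+T^{-1})=o_p(1).\tag{4.18}$$
Since $\hat\lambda=E\Pi'+o_p(nh^{1/2})$, parts (c) and (d) follow from (4.17).

4.8. *Proof of Theorem 3.2.* Part (b), and inconsistency in that case, follow from Theorem 3.1 and the fact that $N^*$ is at most the number of distinct values in the resample.

For part (a), note that $N^*=\sum N_j$, computed from the sample with multinomial weights. The law of this weighted sample has density at most $Cn$ with respect to the bootstrap case of the Poisson model. So we may replace $N_j$ by $N_j^{R_1}$, with negligible error in mean square.

Fix $k\ge3$, and divide the indices into $k$ consecutive groups at the quantiles of the distribution. Let $\Sigma_i$ be the sum of $N_j^{R_1}$ over the $i$th group. It depends only on the data in a set whose probability tends to $p=1/k$. Write $E_w$ and $\operatorname{var}_w$ for moments with respect to independent Poisson weights, the data being fixed. By (4.7) and (4.10),
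$$\sum_iE\operatorname{var}_w(\Sigma_i)\le CL,$$
with $C$ not depending on $k$.

For the data on which $\Sigma_i$ depends, the likelihood ratio of multinomial to Poisson weights has the form (4.10), with $p$ replaced by the proportion of such data. With probability tending to 1 it is bounded. By the local central limit theorem, it converges in law to $(1-p)^{-1/2}\exp[-pZ^2/\{2(1-p)\}]$, with $Z$ standard Normal. The variance of this limit is $(1-p^2)^{-1/2}-1\le Ck^{-2}$.

Boundedness of the ratio gives $\operatorname{var}(N^*|\mathcal X)=O_p(L)$. The variance bound and the Cauchy–Schwarz inequality give
$$\sum_i|E(\Sigma_i|\mathcal X)-E_w\Sigma_i|\le\{Ck^{-1/2}+o_p(1)\}\Big\{\sum_i\operatorname{var}_w(\Sigma_i)\Big\}^{1/2}.$$
Now $\sum_iE_w\Sigma_i=\sum_jH_j^{R_1}$, and $k$ is arbitrary. Hence $E(N^*|\mathcal X)=\sum H_j+o_p(L^{1/2})$, with $H_j$ as in the bootstrap case.

Sections 4.5 and 4.6 now give the asserted normality, with $c_n=\sum E_0H_j$ and $\tau_n^2=\operatorname{var}(\sum H_j)$. If $nh^3\to\infty$, a change of variable shows that $\int m(\mu_n/\sqrt2)\sim\sqrt2\int m(\mu_n)$, and so $N^*/N\to\sqrt2$.

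Finally, suppose the bootstrap were consistent along a subsequence. The bootstrap distribution functions from two independent samples would then differ uniformly by $o_p(1)$. As their variances are $O_p(L)$, their means would differ by $o_p(L^{1/2})$. This contradicts the nondegenerate limit just obtained.

## 5. Proof of Theorem 3.3.

5.1. *The resample has nearly the true conditional law.* Let $\mathcal G$ be generated by $\mathcal K$ and the data in unselected bins. The law of the resample given $\mathcal X$ depends only on $\mathcal G$. We show that it is within $o_p(1)$, in total variation, of the true law of the unordered sample given $\mathcal G$. Under the latter, each selected bin contains $K_B$ independent points with density proportional to $f$.

The empirical distribution function has uniform error $O_p(n^{-1/2})$, and $g\asymp n^{-1/5}$. So, with probability tending to 1,
$$\sup_B|\tilde f_B-f(x_B)|\le Cn^{-1/5},\qquad\sup_B|\tilde f'_B|\le C.\tag{5.1}$$
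On this event every selected bin has $f\ge1/(2T)$, and lies at distance more than $g$ from $a$ and $b$.

For bins at that distance put $e_B=|\tilde f'_B-f'(x_B)|+n^{-1/5}$. Binomial moment bounds give $Ee_B^4\le Cn^{-4/5}$, and this remains true conditional on $X_1\in B$.

Under (5.1), $|f'/f-\tilde f'_B/\tilde f_B|\le CT^2e_B$ on each selected bin. The logarithm of the ratio of the two densities on $B$ therefore has oscillation at most $CT^3he_B$. By Hoeffding's lemma, an oscillation of $s$ implies a Kullback–Leibler divergence of at most $s^2/8$. The divergence between the two conditional laws is thus at most
$$CT^6h^2\sum_BK_Be_B^2I(B\text{ selected}),\tag{5.2}$$
the sum being over the bins for which $e_B$ was defined.

If $(nh^3)^{1/2}d(x_B)$ exceeds a large multiple of $T$, selection forces $e_B\ge cd(x_B)$. In that case $e_B^2I(B\text{ selected})\le Ce_B^4/d(x_B)^2$. Otherwise $T^2\theta_B\ge c$. Since $n^{-1/5}\le(nh^3)^{-1/2}$, in both cases
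$$E\{e_B^2I(B\text{ selected})\mid X_1\in B\}\le Cn^{-2/5}T^2\theta_B.$$
For a symmetric statistic $Y$ we have $E(K_BY)=nP(X_1\in B)E(Y|X_1\in B)$. Also $P(X_1\in B)\le CTh$, and $\sum_BTh\theta_B\le C(nh^3)^{-1/2}$. The mean of (5.2) is therefore at most
$$CT^8h^2n^{3/5}(nh^3)^{-1/2}=CT^8(nh^5)^{1/10},$$
which tends to 0 by the choice of $T$. Pinsker's inequality completes this step.

5.2. *Proof of part* (a). It remains to prove that the law of $N$ given $\mathcal G$ is consistent.

Suppose $nh\to\infty$, and fix $\varepsilon>0$. Consider the bins on which $f\ge\varepsilon$ and $(nh^3)^{1/2}d\le1/\varepsilon$. Each is selected with probability tending uniformly to 1, by (5.1) and because $(nh^3)^{1/2}n^{-1/5}\to0$. The other bins contribute at most $C\varepsilon L+o(L)$ to $\sum T\theta_B$. Since selection depends only on $\mathcal K$,
$$E\Big(\sum_{B\text{ unselected}}U_B\Big)^2=E\sum_{B\text{ unselected}}\operatorname{var}(U_B|\mathcal K)\le C\sum_BT\theta_BP(B\text{ unselected})^{1/2}=o(L).$$
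By (4.11) and (4.15),
$$N-EN=\sum_{B\text{ selected}}U_B+o_p(L^{1/2}).$$
The summands have the same joint law given $\mathcal G$ as given $\mathcal K$. By (4.12), their conditional variances sum to $\operatorname{var}N+o_p(L)$. Lyapunov's theorem now shows that the conditional law of $(N-EN)/(\operatorname{var}N)^{1/2}$ converges in probability to the standard Normal, which is also its unconditional limit.

Suppose next that $nh\to0$. If $n^2h\to0$, then $P(N=n)\to1$ and the result is immediate. Otherwise, by (5.1), all bins in $\mathcal B_0$ are selected with probability tending to 1. On that event $\Pi'$ has the same law given $\mathcal G$ as given $\mathcal K$. By (4.17) and (4.18), the conditional and unconditional laws of $N$ then have the same Normal or Poisson limit, under the same normalization. This proves (a).

5.3. *Proof of part* (b). Take $\psi$ as at (4.16), in the plain case, and put $f_n=f(1+n^{-1/2}\psi)$. This integrates to 1. For large $n$ it is a smooth function of $f$ that vanishes at zero and has positive derivative, so it satisfies $(\mathrm C_f)$.

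The log-likelihood ratio of $f_n$ to $f$ is
$$n^{-1/2}\sum\psi(X_i)-\tfrac12E\psi(X_1)^2+o_p(1),$$
so the two sequences of sample distributions are contiguous. By (4.11), (4.16) and Le Cam's third lemma, passing from $f$ to $f_n$ shifts the Normal limit of $h^{1/2}(N-E_fN)$ by $c_0^{1/2}E\psi(X_1)^2>0$.

The distribution functions of $N$ under $f$ and under $f_n$ therefore remain a positive distance apart. By contiguity, an estimator that is consistent under $f$ still approaches the first of them when the data come from $f_n$. It cannot also approach the second.
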